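\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Centre}{\texttt{Centre}}
\newcommand{\Branch}{\texttt{Branch}}
\newcommand{\Step}{\texttt{Step}}
\newcommand{\Solve}{\texttt{Solve}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\begin{document}

\title{Exponential parts of linear differential operators in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the exponential parts and indicial polynomials of a linear
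differential operator of order $d$ and irregularity $\iota$ over $\K[[x]]$ with
$d^{1+o(1)}\,\Ot(\iota+1)$ operations in $\K$, for any field $\K$ of
characteristic zero. The algorithm is deterministic and needs no factorisation
into irreducibles. Its cost is almost linear in the number of coefficients that
must be read in the worst case. For a system $x^{p+1}Y'=BY$ of size $n$, we
obtain the exponential parts with an expected $\Ot(n^{\omega+1}p)$ operations,
by means of a cyclic vector lemma with controlled denominators.
\end{abstract}

\section{Introduction}

Near an irregular singular point, the formal solutions of a linear differential
equation start with a factor $\exp(\int e\,dx/x)\,x^{\alpha}$. Here $e$ is a
polynomial in a root of $1/x$, called an \emph{exponential part}, and $\alpha$
is a root of the associated \emph{indicial polynomial} $\chi_e$. We call the
pairs $(e,\chi_e)$ the \emph{local data} of the equation. They govern the
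asymptotics of the solutions, and they are the starting point of algorithms for
solving, factoring or minimising differential equations. This paper determines
the worst-case arithmetic complexity of computing them, up to subpolynomial
factors.

Throughout, $\K$ is a field of characteristic zero and $\theta=x\frac{d}{dx}$.
Let $L=\sum_{i=0}^d a_i\theta^i$ have order $d\ge1$, with coefficients
$a_i\in\K[[x]]$ not all divisible by $x$. The valuation $\iota$ of $a_d$ is the
\emph{irregularity} of $L$.

\begin{thm}\label{thm:main}
A deterministic algorithm computes the local data of $L$ with
$d^{1+o(1)}\,\Ot(\iota+1)$ operations in $\K$. It reads $L$ only modulo
$x^{2\iota+1}$.
\end{thm}

The symbol $\Ot$ omits polylogarithmic factors. Algebraic numbers are
represented by towers of square-free polynomials (Definition~\ref{dfn:output}),
and the bound includes all computations with them. When $d$ divides $\iota$,
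every algorithm has to read $(d+1)(\iota-1)$ coefficients of some input
(Proposition~\ref{prop:lower}). For an operator with polynomial coefficients, we
get the local data at all singular points in time almost linear in its dense
size (Corollary~\ref{cor:global}).

Our second result concerns systems. Let $\omega\ge2$ be such that $n\times n$
matrices over $\K$ can be multiplied by a bilinear algorithm with $O(n^\omega)$
operations.

\begin{thm}\label{thm:sys}
Let $p\ge1$ and $B\in\K[[x]]^{n\times n}$. A Las Vegas algorithm computes the
exponential parts of the system $x^{p+1}Y'=BY$, with their multiplicities, in an
expected $\Ot(n^{\omega+1}p)$ operations in $\K$.
\end{thm}

The answer may depend on the coefficient of $x^{np-1}$ in $B$
(Example~\ref{xmp:sys}). Up to logarithmic factors, our bound is the usual cost
of a single product of $n\times n$ matrices at that precision. Both theorems
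count field operations, not bit operations. They do not concern the power series
or the logarithms that occur in the formal solutions.

\paragraph{Main ideas.}
The exponential parts are arranged in a tree of clusters, according to their
common leading terms. A cluster of $N$ exponential parts that agree on all terms
of pole order at least $s$ depends on only $O(dNs)$ coefficients of a suitably
shifted operator. Over disjoint clusters these sizes add up to $O(d\iota)$. We
can therefore keep the full order $d$ in every branch, and we never multiply,
divide or factor operators. The only noncommutative operation left is the shift
$\theta\mapsto\theta+e$, which reduces to one exponential and one product of
commutative power series. Before splitting a cluster, we move the origin to a
\emph{centre}, found by divide and conquer, from which each subcluster has at
most $N/2$ members. The recursion then has logarithmic depth.

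For a system, we repeatedly halve the number of unknowns and double the order.
A random change of unknowns minimises the valuation of a block Krylov
determinant. We deduce from this extremal property that the new system has no
worse pole, and that little precision is lost.

\paragraph{Related results.}
For the formal theory, due to Fabry, Hukuhara, Turrittin, Levelt and Malgrange,
see \cite[Chapter~3]{PS}. Algorithms for scalar operators were given by Della
Dora, di Crescenzo and Tournier \cite{DCT}, Barkatou \cite{Ba88} and van Hoeij
\cite{vH}, whose generalised exponents are the sums $e+\alpha$. A recent
application is \cite{BRS}. We know of no earlier bound close to linear. The
classical Newton polygon method rewrites the operator once for each term of an
exponential part. Splitting the operator into factors leads to products of
operators, which in general are as costly as matrix products \cite{BCL}.

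Several of our tools come from the commutative case. Divide and conquer on the
precision of a power series root is due to Alekhnovich \cite{Al}. Neiger,
Rosenkilde and Schost \cite{NRS} made it quasi-linear by extracting factors of
small degree, the step we avoid here. We use Duval's rational substitutions
\cite{Du}. Recentring so that multiplicities halve at each step is done by a
Tschirnhausen shift in \cite{PR}, and by approximate roots in \cite{PW}. As in
\cite{PW}, we work with square-free residual polynomials and truncate at
multiplicity times slope. Our centre follows a heavy path, in the sense of
\cite{ST}, of the tree of clusters. For algebraic numbers we combine two ideas
of van der Hoeven and Lecerf: directed evaluation \cite{HL20}, which refines
\cite{D5}, and the merging of small levels in a tower \cite{HL19}.

For systems, the algorithms of Barkatou \cite{Ba97} and Pfl\"ugel \cite{Pf}
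alternate rank reductions, splittings and ramifications. The cost of the
reduction step is analysed in \cite{BP}. It is known that $O(np)$ terms of $B$
suffice \cite{BV,LS}. Applied to such a truncation, the fast cyclic vector
method of Bostan, Chyzak and de Panafieu \cite[Theorem~8]{BCP} uses
$\Ot(n^{\omega+2}p)$ operations to produce a scalar operator, whose exponential
parts remain to be found. Theorem~\ref{thm:sys} solves the whole problem with a
factor $n$ less. The halving scheme is that of Keller-Gehrig \cite{KG} for
characteristic polynomials of generic matrices. Varying a vector to first order
goes back to Deligne's proof of the cyclic vector lemma
\cite[II, Lemme~1.3]{De}.

\paragraph{Organisation.}
Section~\ref{sec:newton} describes the local data by Newton polygons and gives
truncation bounds. Section~\ref{sec:centre} contains the fast shift and the
computation of centres. Section~\ref{sec:comp} proves Theorem~\ref{thm:main} and
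its complements. Section~\ref{sec:sys} proves Theorem~\ref{thm:sys}.

\section{Local data from Newton polygons}\label{sec:newton}

\subsection{Classical definitions}

Let $\F$ be a field of characteristic zero, and let
$\Pc=\bigcup_k\overline{\F}((x^{1/k}))$ be the field of Puiseux series, with
valuation $v$. Let $\Ec\subset\Pc$ consist of the finite sums of terms with
negative exponents, including $0$.

To allow for ramification, we fix $\lambda\in\Q_{>0}$, write
$\dot a=\lambda x\,da/dx$, and work in the ring $\Pc[\theta]$ with
$\theta a=a\theta+\dot a$. The input has $\lambda=1$. An \emph{operator over
$\F$} is a nonzero element of $\F((x))[\theta]$. For $e\in\Ec$, the \emph{shift}
\[
 L=\sum_i a_i\theta^i\longmapsto L_e=\sum_i a_i(\theta+e)^i
\]
is a ring automorphism, and $(L_e)_{e'}=L_{e+e'}$. For a nonzero
$L=\sum a_{ij}x^j\theta^i$ and a rational $s\ge0$, put
\[
 v_s(L)=\min\{j-is:\ a_{ij}\ne0\},\qquad
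 \ini_s(L)=\sum_{j-is=v_s(L)}a_{ij}\,y^i\in\overline{\F}[y],
\]
and let $v_s(0)=\infty$.

\begin{dfn}
Let $\chi_e$ be the monic polynomial proportional to $\ini_0(L_e)$. We call $e$
an \emph{exponential part} of $L$ if $\deg\chi_e>0$, and $\deg\chi_e$ is then
its \emph{multiplicity}. The set of these pairs $(e,\chi_e)$ is the \emph{local
data} $\Dc(L)$.
\end{dfn}

We use the classical fact that an operator of order $d$ can be written
$L=a_d(\theta-u_1)\cdots(\theta-u_d)$ with $u_i\in\Pc$ \cite[Chapter~3]{PS}. Let
$e_i\in\Ec$ be the sum of the terms of $u_i$ with negative exponents.

\begin{lem}\label{lem:roots}
Let $e\in\Ec$ and $s\ge0$.
\begin{enumerate}
\item $v_s(L_e)=v(a_d)+\sum_i\min(-s,\,v(e_i-e))$.
\item If $s>0$, the roots of $\ini_s(L_e)$, counted with multiplicity, are the
coefficients of $x^{-s}$ in those $e_i-e$ that have valuation at least $-s$.
\item $\deg\chi_e=\#\{i:\ e_i=e\}$.
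\end{enumerate}
\end{lem}

\begin{proof}
We have $x^j\theta^i\cdot x^l\theta^k=x^{j+l}(\theta+\lambda l)^i\theta^k$. It
follows that $v_s(LM)=v_s(L)+v_s(M)$, that $\ini_s$ is multiplicative for $s>0$,
and that
\[
 \ini_0(LM)(y)=\ini_0(L)(y+\lambda v_0(M))\cdot\ini_0(M)(y).
\]
So it is enough to check the claims on each factor $\theta-(u_i-e)$ of $L_e$,
where they are immediate.
\end{proof}

Thus $e_1,\dots,e_d$ are the exponential parts of $L$, with multiplicities.
Their pole orders add up to $v(a_d)-v_0(L)$, which is the irregularity. For
$s>0$ we put
\[
 N_s(L)=\#\{i:\ v(e_i)>-s\},\qquad
 \Dc_s(L)=\{(e,\chi)\in\Dc(L):\ v(e)>-s\},
\]
and we let $\Dc_\infty(L)=\Dc(L)$.

Let $L$ be an operator over $\F$. A rational $r>0$ is a \emph{slope} of $L$ if
$\ini_r(L)$ is not a monomial. These are the positive slopes of the lower convex
hull of the points $(i,v(a_i))$. If $r=m/b$ in lowest terms, then
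\[
 \ini_r(L)=c\,y^jR_r(y^b),\qquad c\in\F^\times,\quad
 R_r\in\F[Z]\text{ monic},\quad R_r(0)\ne0 .
\]
We call $R_r$ the \emph{residual polynomial}. By Lemma~\ref{lem:roots},
\begin{equation}\label{eq:count}
 \#\{i:\ v(e_i)=-r\}=b\deg R_r .
\end{equation}
For a root $z$ of $R_r$, let $\Dc(L;r,z)$ be the set of $(e,\chi)\in\Dc(L)$ such
that $e$ has leading term $\zeta x^{-r}$ with $\zeta^b=z$. The same lemma gives
\begin{equation}\label{eq:split}
 \Dc_s(L)=\{(0,\chi_0)\}\ \sqcup\bigsqcup_{\text{slopes }r<s}\
 \bigsqcup_{R_r(z)=0}\Dc(L;r,z),
\end{equation}
where the first set is omitted if $\chi_0=1$.

\subsection{Truncation bounds}

For $s,\sigma\ge0$, write $L\sim_{s,\sigma}M$ if $v_s(L-M)>v_s(L)+\sigma$. This
implies $v_s(L)=v_s(M)$ and $\ini_s(L)=\ini_s(M)$. The \emph{truncation}
$[L]_{s,\sigma}$ is the sum of the terms $a_{ij}x^j\theta^i$ of $L$ with
$j-is\le v_s(L)+\sigma$. Clearly $L\sim_{s,\sigma}[L]_{s,\sigma}$. If $L$ is an
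operator over $\F$ of order at most $d$, its truncation has at most
$(d+1)(\sigma+1)$ terms.

\begin{lem}\label{lem:prec}
Let $0\le r\le s$, and let $e\in\Ec$ satisfy $v(e)\ge-s$. Let
$N\ge\#\{i:\ v(e_i-e)>-s\}$, where the $e_i$ are the exponential parts of $L$.
If $L\sim_{s,\sigma}M$ with $\sigma\ge N(s-r)$, then $\ini_r(L_e)=\ini_r(M_e)$.
\end{lem}

\begin{proof}
Since $v_s(\theta\pm e)=-s$, the shifts by $e$ and by $-e$ do not decrease
$v_s$, so they preserve it. Also $v_r\ge v_s$. Hence
\[
 v_r(L_e-M_e)\ge v_s(L-M)>v_s(L_e)+\sigma .
\]
By Lemma~\ref{lem:roots}(1), $v_r(L_e)-v_s(L_e)$ is a sum in which the index $i$
contributes $0$ if $v(e_i-e)\le-s$, and at most $s-r$ otherwise. This sum is at
most $\sigma$, so $v_r(L_e-M_e)>v_r(L_e)$.
\end{proof}

\begin{cor}\label{cor:prec}
Let $L$ be an operator over $\F$.
\begin{enumerate}
\item Let $s>0$, $N=N_s(L)$ and $M=[L]_{s,Ns}$. Then $\Dc_s(M)=\Dc_s(L)$, and
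$\ini_r(M)=\ini_r(L)$ for $0\le r\le s$.
\item Let $z$ be a root of $R_r$ of multiplicity $N$, and $M=[L]_{r,Nr}$. Then
$\Dc(M;r,z)=\Dc(L;r,z)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $v(e)>-s$, exactly $N_s(L)$ indices satisfy $v(e_i-e)>-s$. If $e$ has leading
term $\zeta x^{-r}$ with $\zeta^b=z$, the number of indices with $v(e_i-e)>-r$
is the multiplicity of $\zeta$ in $\ini_r(L)$, which is that of $z$ in $R_r$.
Apply Lemma~\ref{lem:prec} to each such $e$.
\end{proof}

\subsection{Rational parametrisations}

A \emph{frame} over $\F$ is a triple $\varphi=(\gamma,q,e)$ with
$\gamma\in\F^\times$, $q\ge1$ an integer and $e\in x^{-1}\F[x^{-1}]$. For each
of the $q$ solutions $\tau\in\Pc$ of $\gamma\tau^q=x$, extend the substitution
$x\mapsto\tau$ to an automorphism $u\mapsto u(\tau)$ of $\Pc$, by choosing
compatible roots of $\tau$.

Let $\Dc$ be a finite multiset of pairs $(u,\chi)\in\Ec\times\overline{\F}[y]$
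that is stable under conjugation of $u$ over $\overline{\F}((x))$. The sets
$\Dc_s(L)$ and $\Dc(L;r,z)$ have this property. We define the multiset
\[
 \varphi_*\Dc=\big\{\big((e+u)(\tau),\chi\big):\ \gamma\tau^q=x,\
 (u,\chi)\in\Dc\big\}.
\]
It does not depend on the choices made. Composing substitutions gives
$\varphi_*\varphi'_*\Dc=(\varphi\circ\varphi')_*\Dc$, where
\[
 (\gamma,q,e)\circ(\gamma',q',e')=
 \big(\gamma\gamma'^{\,q},\ qq',\ e(\gamma'x^{q'})+e'\big).
\]

The next lemma is Duval's substitution \cite{Du}, applied to an operator.

\begin{lem}\label{lem:duval}
Let $M=\sum a_i\theta^i$ be an operator over $\F$, let $r=m/b$ be a slope in
lowest terms, and let $z\in\F$ be a root of $R_r$ of multiplicity $N$. Choose
integers with $kb+lm=1$, $|k|\le m$, $|l|\le b$, and put $\beta=z^k$, $g=z^l$.
Let $M^*=\sum a_i(gx^b)\theta^i$, with $\lambda$ replaced by $\lambda/b$, and
let $L=(M^*)_{\beta x^{-m}}$. Then
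\[
 N_m(L)=N\qquad\text{and}\qquad
 \Dc(M;r,z)=(g,b,\beta x^{-m})_*\,\Dc_m(L).
\]
\end{lem}

\begin{proof}
Let $g\tau^b=x$. The map $u\mapsto u(\tau)$ carries the derivation with
parameter $\lambda/b$ to the one with parameter $\lambda$. It sends $M^*$ to
$M$, divides valuations by $b$, and changes $\ini_0$ of any operator only by a
nonzero factor. Hence $(u,\chi)\mapsto((\beta x^{-m}+u)(\tau),\chi)$ is a
bijection from $\Dc_m(L)$ onto the set of $(e,\chi)\in\Dc(M)$ such that $e$ has
leading term $\beta\tau^{-m}$.

Write $\beta\tau^{-m}=\zeta x^{-r}$. Then $\zeta^b=\beta^bg^m=z$. Since
$\gcd(m,b)=1$, each $b$-th root of $z$ arises from exactly one $\tau$, which
proves the second equality. The first holds because $\zeta$ has multiplicity $N$
in $\ini_r(M)$.
\end{proof}

\begin{dfn}\label{dfn:output}
A \emph{tower} over $\F$ is a reduced algebra
$A=\F[Y_1,\dots,Y_t]/(Q_1,\dots,Q_t)$, with $t\ge0$ and
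$Q_i\in\F[Y_1,\dots,Y_i]$ monic in $Y_i$. An \emph{item} $(A,\varphi,\chi)$
consists of a tower, together with a frame and a monic polynomial whose
coefficients lie in $A$. It stands for the union of the multisets
$\varphi_*\{(0,\chi)\}$ over all specialisations $A\to\overline{\F}$. To
\emph{compute} $\Dc(L)$ is to return a list of items in which each pair of
$\Dc(L)$ occurs exactly once, and no other pair occurs.
\end{dfn}

\section{From fast shifts to centres}\label{sec:centre}

In this section and the next, all operators have order at most $d$.

\subsection{Shifting a truncated operator}

\begin{prop}\label{prop:shift}
Let $s\ge1$ and $\sigma\ge0$ be integers, let $L$ be an operator over $\F$, and
let $e\in x^{-1}\F[x^{-1}]$ satisfy $v(e)\ge-s$. From $[L]_{s,\sigma}$ and
$x^se\bmod x^{\sigma+1}$, we can compute $[L_e]_{s,\sigma}$ with
$\Ot(d(\sigma+1))$ operations in $\F$.
\end{prop}

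\begin{proof}
Put $E_0=1$ and $E_{k+1}=\dot E_k+eE_k$. By induction on $i$,
\begin{equation}\label{eq:bell}
 (\theta+e)^i=\sum_{k=0}^i\binom ik E_k\,\theta^{i-k}.
\end{equation}
The series $E=\sum_kE_kt^k/k!$ is the only solution of $\partial_tE=\dot E+eE$
with $E(0)=1$. Let $G=\sum_{k\ge1}e^{(k-1)}t^k/k!$, where $e^{(k)}$ is the
$k$-th iterate of the dot derivation on $e$. Since $\partial_tG=e+\dot G$, we
have $E=\exp G$.

Replace $t$ by $x^st$. As $v(e^{(k)})\ge-s$, the series $G(x^st)$ lies in
$t\,\F[x][[t]]$, and it can be written down modulo $(x^{\sigma+1},t^{d+1})$ with
$O(d(\sigma+1))$ operations. Newton iteration \cite{BK} over the $\Q$-algebra
$\F[x]/(x^{\sigma+1})$ then gives
\[
 \exp G(x^st)=\sum_k\varepsilon_kt^k,\qquad \varepsilon_k=x^{sk}E_k/k!,
\]
to the same precision, with $\Ot(d(\sigma+1))$ operations.

Let $w=v_s(L)=v_s(L_e)$, and write $L=\sum x^{w+is}\alpha_i\theta^i$ and
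$L_e=\sum x^{w+is}\beta_i\theta^i$ with $\alpha_i,\beta_i\in\F[[x]]$. The two
truncations are given by the $\alpha_i$ and the $\beta_i$ modulo $x^{\sigma+1}$.
By \eqref{eq:bell},
\[
 j!\,\beta_j=\sum_{k\ge0}(j+k)!\,\alpha_{j+k}\,\varepsilon_k .
\]
All these sums are read from one product of polynomials of degree at most $d$
over $\F[x]/(x^{\sigma+1})$.
\end{proof}

\subsection{The centre of a cluster}

Fix an integer $N\ge1$. A polynomial is \emph{balanced} if none of its nonzero
roots has multiplicity greater than $N/2$.

\medskip
\noindent\textbf{Algorithm} $\Centre(L,r,k,N)$.\\
\emph{Input:} an operator $L$ over $\F$ and integers $r\ge k\ge1$, with
$\deg\ini_r(L)\le N$.
\begin{enumerate}
\item Replace $L$ by $[L]_{r,N(k-1)}$.
\item If $k=1$, return $zx^{-r}$ if $\ini_r(L)$ has a root $z$ of multiplicity
greater than $N/2$, and return $0$ otherwise.
\item Let $k_1=\lceil k/2\rceil$ and $c_1=\Centre(L,r,k_1,N)$.
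\item Let $M=[L_{c_1}]_{r,N(k-1)}$ and $c_2=\Centre(M,r-k_1,k-k_1,N)$.
\item Return $c_1+c_2$.
\end{enumerate}

\begin{prop}\label{prop:centre}
The algorithm returns an $\F$-linear combination $c$ of the $x^{-j}$ with
$r-k<j\le r$, such that $\ini_j(L_c)$ is balanced for each of these integers
$j$. If $L$ is given by $O(dNk)$ coefficients, it uses $\Ot(dNk)$ operations in
$\F$.
\end{prop}

\begin{proof}
If $v(c)\ge-r$, the number of indices with $v(e_i-c)>-r$ is at most
$\deg\ini_r(L)\le N$. By Lemma~\ref{lem:prec}, step~1 therefore changes none of
the polynomials $\ini_j(L_c)$ with $r-k+1\le j\le r$.

Let $k=1$. There is at most one root $z$ of multiplicity greater than $N/2$. If
it exists, it appears as a linear factor in the square-free decomposition, so it
lies in $\F$. The shift by $zx^{-r}$ moves it to $0$, by
Lemma~\ref{lem:roots}(2).

Let $k>1$. The second recursive call is legitimate, because
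\[
 \deg\ini_{r-k_1}(M)\le\deg\ini_r(M)=\deg\ini_r(L)\le N .
\]
Put $c=c_1+c_2$. If $j>r-k_1$, then $v(c_2)>-j$, so
$\ini_j(L_c)=\ini_j(L_{c_1})$. If $r-k<j\le r-k_1$, then
$\ini_j(L_c)=\ini_j(M_{c_2})$ by Lemma~\ref{lem:prec}. In both cases the
polynomial is balanced by induction.

Apart from its recursive calls, a call costs $\Ot(dNk)$, by
Proposition~\ref{prop:shift} and fast square-free decomposition \cite{GG}. The
recursion has $O(\log 2k)$ levels, and on each level the third arguments add up
to at most $k$.
\end{proof}

The centre $c$ requires neither a field extension nor a ramification, however
many exponential parts branch off along it.

\section{Complexity. Proof of Theorem \ref{thm:main}}\label{sec:comp}

\subsection{Complexity model}

We charge one operation for each ring operation, inversion or zero test in the
field, and for each field element read or copied. Rational constants have unit
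cost. Lists are concatenated without copying, and towers share their common
levels. We use the standard quasi-linear algorithms for products, gcds,
square-free decomposition and simultaneous remainders of univariate polynomials
\cite{GG}.

\subsection{Main subroutines}

\begin{dfn}
A \emph{seed} over $\F$ is a tuple $S=(M,r,P,N,\varphi,h)$ in which:
\begin{itemize}
\item $\varphi=(\gamma,q,e)$ is a frame over $\F$;
\item $M=[M]_{r,Nr}$ is an operator over $\F$ with $\lambda=1/q$, and $r=m/b$ is
a slope of $M$, in lowest terms, with $qbN\le d$;
\item $P\in\F[Z]$ is monic, nonconstant and square-free, and each of its roots
has multiplicity $N\ge1$ in the residual polynomial $R_r$ of $M$;
\item $h\ge m$ is an integer such that $b\,v(e)\ge-h$.
\end{itemize}
Its \emph{weight} is $w(S)=Nh$ and its \emph{degree} is $\ell(S)=\deg P$. A
\emph{task} is a pair $(S,z)$ with $P(z)=0$, and we put
$\Dc(S,z)=\varphi_*\Dc(M;r,z)$.
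\end{dfn}

A seed is stored with $O(d\,w(S))$ field elements. Left multiplication by a
power of $x$ changes no initial form of a shift of $M$, so we always assume
$0\le v_r(M)<1$.

The first routine writes out the decomposition \eqref{eq:split}.

\medskip
\noindent\textbf{Algorithm} $\Branch(M,s,\varphi,h)$.
\begin{enumerate}
\item If the indicial polynomial $\chi_0$ of $M$ is not $1$, output
$(\varphi,\chi_0)$.
\item For each slope $r=m/b<s$ of $M$, compute the square-free decomposition
$R_r=\prod_NP_N^N$. For each $P_N\ne1$, output the seed
$([M]_{r,Nr},\,r,\,P_N,\,N,\,\varphi,\,\max(m,bh))$.
\end{enumerate}

The second routine enters a cluster, moves to its centre and splits it.

\medskip
\noindent\textbf{Algorithm} $\Step(S,z)$.\\
\emph{Input:} a task with $S=(M,m/b,P,N,\varphi,h)$ a seed over $\F$ and
$z\in\F$.
\begin{enumerate}
\item With $g,\beta,M^*$ as in Lemma~\ref{lem:duval}, compute
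$L=[(M^*)_{\beta x^{-m}}]_{m,Nm}$.
\item Let $c=\Centre(L,m-1,m-1,N)$, or $c=0$ if $m=1$.
\item Let $M'=[L_c]_{m,Nm}$ and $\varphi'=\varphi\circ(g,b,\beta x^{-m}+c)$.
\item Return $\Branch(M',m,\varphi',h)$.
\end{enumerate}

\begin{prop}\label{prop:step}
The call $\Step(S,z)$ uses $\Ot(d\,w(S))$ operations in $\F$. The multiset
$\Dc(S,z)$ is the disjoint union of $\varphi'_*\{(0,\chi_0)\}$, if
$(\varphi',\chi_0)$ is output, and of the $\Dc(S',z')$ for all tasks $(S',z')$
with $S'$ an output seed. If $N'$ denotes the multiplicity in $S'$, then
\begin{equation}\label{eq:decrease}
 N'\le N/2,\qquad \ell(S')\,N'\le N,\qquad
 \sum_{S'}\ell(S')\,w(S')\le w(S).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:duval} and Corollary~\ref{cor:prec}(1), we have $N_m(L)=N$ and
$\Dc(M;m/b,z)=(g,b,\beta x^{-m})_*\Dc_m(L)$. In particular
$\deg\ini_{m-1}(L)\le N$, as \Centre{} requires. Since $v(c)>-m$, we have
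$N_m(L_c)=N$ and
\[
 \Dc_m(L)=(1,1,c)_*\Dc_m(L_c)=(1,1,c)_*\Dc_m(M').
\]
Thus $\Dc(S,z)=\varphi'_*\Dc_m(M')$. The stated decomposition follows from
\eqref{eq:split} and Corollary~\ref{cor:prec}(2).

Let $r'=m'/b'$ be the slope in $S'$. By \eqref{eq:count},
\begin{equation}\label{eq:sum}
 \sum_{S'}\ell(S')\,b'N'\le N .
\end{equation}
This gives the second inequality in \eqref{eq:decrease}, and also
$(qb)\,b'N'\le d$. The last component of $\varphi'$ has pole order at most $h$,
so $S'$ is indeed a seed. As $r'<m\le h$, its last entry is $b'h$, and
\eqref{eq:sum} gives the third inequality. If $b'\ge2$, it gives the first one
too. If $b'=1$, then $\ini_{r'}(M')=\ini_{r'}(L_c)$ is balanced by
Proposition~\ref{prop:centre}, and again $N'\le N/2$.

We now count operations. All exponents of $x$ in $M$ are $O(d\,w(S))$, so binary
powering gives $M^*$ and $\varphi'$ within the bound. The two shifts and the
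centre cost $\Ot(dNm)$ by Propositions~\ref{prop:shift} and~\ref{prop:centre}.
Finally, \Branch{} tests $O(dNm)$ coefficients, decomposes polynomials of total
degree at most $N$, and writes seeds of total size
$O(d\sum w(S'))=O(d\,w(S))$.
\end{proof}

The computation starts as follows.

\begin{lem}\label{lem:start}
Let $L$ be as in Theorem~\ref{thm:main}. The call
$\Branch(L,\infty,(1,1,0),0)$ needs only $L\bmod x^{2\iota+1}$ and costs
$\Ot(d(\iota+1))$. The set $\Dc(L)$ is the disjoint union of $\{(0,\chi_0)\}$,
if $\chi_0\ne1$, and of the $\Dc(S,z)$ for all tasks $(S,z)$ with $S$ an output
seed. These seeds satisfy $\ell(S)N\le d$ and $\sum_S\ell(S)\,w(S)=\iota$.
\end{lem}

\begin{proof}
The decomposition is \eqref{eq:split} with Corollary~\ref{cor:prec}(2). Here
$w(S)=Nm$. By \eqref{eq:count}, $\ell(S)\,bN\le d$, and $\sum\ell(S)w(S)$ is the
sum of the pole orders of the $e_i$, which is $\iota$.

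The part of the Newton polygon with positive slopes lies at heights at most
$\iota$, so it is determined by $L\bmod x^{\iota+1}$. A term $x^j\theta^i$ of
$[L]_{r,Nr}$ satisfies $j\le v_r(L)+dr+Nr\le\iota+Nr\le2\iota$. The cost is
estimated as in Proposition~\ref{prop:step}.
\end{proof}

If $\K$ is algebraically closed and the roots of the polynomials $P$ are
supplied at no cost, we are done: apply \Step{} to every task. By
\eqref{eq:decrease} there are at most $1+\log_2d$ generations of tasks, each of
total weight at most $\iota$. The cost is then $\Ot(d(\iota+1))$.

\begin{xmp}
Let
\[
 L=x^4\big((\theta-x^{-2})^2-x^{-1}\big)=x^4\theta^2-2x^2\theta+1+2x^2-x^3,
\]
so that $d=2$ and $\iota=4$. The only slope is $2$, with $\ini_2(L)=(y-1)^2$.
Shifting by $x^{-2}$ gives $\theta^2-x^{-1}$, up to a power of $x$. The centre
is $0$, and the next seed has $r=1/2$, $P=Z-1$ and $N=1$. Now $M^*=\theta^2-x^{-2}$
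with $\lambda=1/2$, and its shift by $x^{-1}$ is
$\theta^2+2x^{-1}\theta-\frac12x^{-1}$. The output is the frame
$(1,2,x^{-4}+x^{-1})$ with $\chi=y-\frac14$, that is, $e=x^{-2}\pm x^{-1/2}$.
Treating $\theta$ as a commuting variable in the expanded form of $L$ would give
the wrong answer $x^{-2}\pm\sqrt{-2}\,x^{-1}$.
\end{xmp}

\subsection{The main algorithm. Proof of Theorem \ref{thm:main}}

Over a general field we treat all roots of $P$ at once. We use the univariate
case of directed evaluation \cite{HL20}, and we recall its short proof.

\begin{lem}\label{lem:directed}
Let $\mathcal A$ be a deterministic algorithm in our model that can be run over
any extension of $\F$. Let $Q\in\F[Y]$ be monic and square-free of degree $a$,
and let $I$ be an input with entries in $\F[Y]/(Q)$. Suppose that, for every
root $\alpha$ of $Q$, $\mathcal A$ stops on $I(\alpha)$ within $T$ operations.
Then $O(Ta\log^4 2a)$ operations in $\F$ suffice to compute deterministically a
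factorisation $Q=\prod_jQ_j$ and outputs $O_j$ with entries in $\F[Y]/(Q_j)$,
such that $\mathcal A$ returns $O_j(\alpha)$ on $I(\alpha)$ whenever
$Q_j(\alpha)=0$.
\end{lem}

\begin{proof}
Run $\mathcal A$ with ring operations modulo $Q$, and maintain a divisor
$\tilde Q$ of $Q$, initially $Q$ itself. Before testing or inverting an element
$u$, compute $G=\gcd(u,\tilde Q)$. If $G$ is neither $1$ nor $\tilde Q$, replace
$\tilde Q$ by whichever of $G$ and $\tilde Q/G$ has larger degree, and set the
other aside. Then do the test or the inversion modulo $\tilde Q$.

This run agrees with the run at any root of the final $\tilde Q$, so it has at
most $T$ steps. Each costs $O(a\log^3 2a)$. Reduce the output modulo $\tilde Q$,
reduce $I$ simultaneously modulo the factors set aside, and start again with
each of them. These factors have degree at most $a/2$ and total degree at most
$a$. Hence there are $O(\log2a)$ rounds, each of cost $O(Ta\log^32a)$.
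\end{proof}

Nesting this lemma once per generation would multiply the cost by up to
$\log_2d$ logarithmic factors, which is too many. Following \cite{HL19}, we
merge consecutive extensions as long as their total degree is at most
\[
 \Delta=2^{\lceil\sqrt{\log_2d}\,\rceil}.
\]

\noindent\textbf{Algorithm} $\Solve(\F,Q,S,z)$.\\
\emph{Input:} $Q\in\F[Y]$ monic and square-free, and $(S,z)$ with entries in
$\F[Y]/(Q)$, which specialises to a task at each root of $Q$.\\
\emph{Output:} items over $\F$ that stand for the disjoint union of the
$\Dc(S(\alpha),z(\alpha))$ over the roots $\alpha$ of $Q$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:directed} to $\Step(S,z)$. This gives $Q=\prod Q_j$
and an output over each $A_j=\F[Y]/(Q_j)$. If that output contains a pair
$(\varphi',\chi_0)$, report the item $(A_j,\varphi',\chi_0)$.
\item For each $j$ and each output seed $S'$ over $A_j$, with polynomial $P'$:
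\begin{enumerate}
\item If $\ell(S')\deg Q_j\le\Delta$, compute an $\F$-isomorphism
$A_j[Z]/(P')\simeq\F[Y]/(\hat Q)$. Call $\Solve(\F,\hat Q,\cdot,\cdot)$ on the
images of $S'$ and $Z$, and report its items.
\item Otherwise, consider the algorithm which, given a seed $S'$ over a field
$\F'$, returns $\Solve(\F',P'(Y),S',Y)$. Apply Lemma~\ref{lem:directed} to it,
with modulus $Q_j$. Report the resulting items, each with the relevant factor of
$Q_j$ added as the first level of its tower.
\end{enumerate}
\end{enumerate}

In case (a), the algebra $A_j[Z]/(P')$ is reduced of dimension at most $\Delta$.
So one of the elements $Z+iY$ with $0\le i\le\Delta^2$ separates its geometric
points, and hence generates it. Linear algebra finds such an element, its minimal
polynomial $\hat Q$ and the change of basis. Thus there is an absolute constant
$\kappa$ such that the conversion costs at most $\Delta^{\kappa}$ operations,
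up to a constant factor, per coefficient of $S'$.

\begin{prop}\label{prop:solve}
Algorithm \Solve{} is correct. Let $a=\deg Q$, and suppose that $aN\le d$ and
$w(S)\le\iota$. Then it uses $d^{1+o(1)}\,a\,w(S)\log^{O(1)}(2\iota)$ operations
in $\F$.
\end{prop}

\begin{proof}
Termination and correctness follow by induction on $N$ from
Proposition~\ref{prop:step} and Lemma~\ref{lem:directed}. By
\eqref{eq:decrease}, the two hypotheses pass to all recursive calls. In
particular every modulus has degree at most $d$.

Fix $\rho=O(\log^42d)$, with $\rho\ge1$, such that the cost in
Lemma~\ref{lem:directed} is at most $\rho\,aT$ for $a\le d$. Write
$a_j=\deg Q_j$. By \eqref{eq:decrease},
\begin{equation}\label{eq:mass}
 \sum_j\sum_{S'}a_j\,\ell(S')\,w(S')\le a\,w(S).
\end{equation}
So step~1 and the preparation of the inputs of all recursive calls cost at most
$C\,a\,w(S)$, where $C=\rho\,\Delta^\kappa\,d\log^{O(1)}(2d\iota)$. We prove by
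induction on $N$, for all fields at once, that the total cost is at most
\begin{equation}\label{eq:cost}
 C\,(1+\log_2N)\,\Phi(a,N)\,a\,w(S),\qquad\text{where }
 \Phi(a,N)=\rho^{\log_\Delta(aN^2)}\ge1 .
\end{equation}
(If $d=1$ there is no recursive call, and we take $\Phi=1$.)

Consider a seed $S'$ over $A_j$, and write $\ell=\ell(S')$. We have
$1+\log_2N'\le\log_2N$ and $\ell N'\le N$.
\begin{itemize}
\item In case (a), the new modulus has degree $a_j\ell$, and
$a_j\ell N'^2\le aN^2$. So $\Phi(a_j\ell,N')\le\Phi(a,N)$.
\item In case (b), the new modulus has degree $\ell$, and $a\ell>\Delta$. So
$\ell N'^2\le N^2/\ell<aN^2/\Delta$, which gives
$\Phi(\ell,N')\le\Phi(a,N)/\rho$. Lemma~\ref{lem:directed} multiplies the cost
of the recursive call by at most $\rho\,a_j$.
\end{itemize}
In both cases, $S'$ contributes at most
$C\log_2(N)\,\Phi(a,N)\,a_j\ell\,w(S')$. Summing with \eqref{eq:mass} proves
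\eqref{eq:cost}.

Finally $aN^2\le d^2$, so $\Phi(a,N)\le\rho^{2\sqrt{\log_2d}}=d^{o(1)}$. Also
$\rho\,\Delta^\kappa=d^{o(1)}$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
Run \Branch{} as in Lemma~\ref{lem:start}, and report the item
$(\K,(1,1,0),\chi_0)$ if $\chi_0\ne1$. For each seed $S$, with polynomial $P$,
call $\Solve(\K,P(Y),S,Y)$. By Lemma~\ref{lem:start} and
Proposition~\ref{prop:solve}, this computes $\Dc(L)$. Since
$\sum\ell(S)w(S)=\iota$, the cost is $d^{1+o(1)}\Ot(\iota+1)$. \hfill$\square$

\subsection{Further comments}

\paragraph{Optimality.}
The factor $d$ cannot be removed, even if we only ask for the exponential parts.

\begin{prop}\label{prop:lower}
Let $s\ge1$ be an integer and $\iota=ds$. An algorithm that computes the
exponential parts of all operators of order $d$ and irregularity $\iota$ reads
at least $(d+1)(\iota-1)$ coefficients of $L=x^\iota(\theta-x^{-s})^d$.
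\end{prop}

\begin{proof}
The only exponential part of $L$ is $e=x^{-s}$. For $0\le i\le d$ and
$0<j<\iota$, the operator $M=L+x^{is+j}\theta^i$ differs from $L$ in one
coefficient, and has the same order and irregularity. We have
$M_e=x^\iota\theta^d+x^{is+j}(\theta+x^{-s})^i$. By Lemma~\ref{lem:roots}, the
second summand has $v_0=j<\iota$ and a constant $\ini_0$. So $e$ is not an
exponential part of $M$, and that coefficient must be read.
\end{proof}

\paragraph{Polynomial coefficients.}
The irregularities at the finite singular points are bounded by the
multiplicities of the roots of $a_d$. This gives a global result.

\begin{cor}\label{cor:global}
Let $L\in\K[x][\theta]$ have order $d$ and coefficients of degree at most
$\nu\ge1$. Its local data at all singular points in
$\mathbb{P}^1(\overline{\K})$ can be computed deterministically with
$d^{1+o(1)}\,\Ot(\nu)$ operations in $\K$.
\end{cor}

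\begin{proof}
At $0$, and at $\infty$ after $x\mapsto1/x$ and $\theta\mapsto-\theta$, the
irregularity is at most $\nu$ and Theorem~\ref{thm:main} applies.

For the other points, compute the square-free decomposition
$a_d=c\,x^k\prod_\mu Q_\mu^\mu$ with $Q_\mu(0)\ne0$. With $\partial=d/dx$, we
have $x^i\partial^i=\theta(\theta-1)\cdots(\theta-i+1)$. Conversion between
monomials and falling factorials takes $\Ot(d)$ operations in degree $d$
\cite{BS}. So $\Ot(d\nu)$ operations give $L=\sum b_ix^i\partial^i$ with
$\deg b_i\le\nu$, and then all remainders $b_ix^i\bmod Q_\mu^{2\mu+1}$.

Let $\alpha$ be the class of $Y$ in $\K[Y]/(Q_\mu)$. From $f\bmod Q_\mu^k$ we
obtain $f(\alpha+t)\bmod t^k$ with $\Ot(k\deg Q_\mu)$ operations \cite{HL17}.
Indeed, with $k_1=\lceil k/2\rceil$, it suffices to recurse on
$f\bmod Q_\mu^{k_1}$ and on $f^{(k_1)}\bmod Q_\mu^{k-k_1}$. In the variable
$t=x-\alpha$, with $\theta_t=t\frac{d}{dt}$, we thus know
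\[
 t^dL=\sum_i(b_ix^i)(\alpha+t)\;t^{d-i}\,\theta_t(\theta_t-1)\cdots(\theta_t-i+1)
\]
modulo $t^{2\mu+1}$, and we convert it to powers of $\theta_t$. Its leading
coefficient has valuation $\mu$. If $t^w$ is the largest power of $t$ dividing
all its coefficients, the irregularity is $\mu-w$. As $w+2(\mu-w)\le2\mu$, the
precision is sufficient. Apply Theorem~\ref{thm:main} through
Lemma~\ref{lem:directed}, with modulus $Q_\mu$, and use
$\sum_\mu\mu\deg Q_\mu\le\nu$.
\end{proof}

\section{Differential systems. Proof of Theorem \ref{thm:sys}}\label{sec:sys}

Put $\delta=x^{p+1}\frac{d}{dx}=x^p\theta$. A matrix is \emph{integral} if its
entries lie in $\K[[x]]$. We consider the system $\delta Y=BY$ with $B$
integral of size $n$.

By the Hukuhara--Turrittin theorem, it has a formal fundamental matrix
$H\,x^J\exp(\operatorname{diag}(\int e_i\,dx/x))$, with $H$ invertible over
$\Pc$, $J$ constant and $e_i\in\Ec$. The $e_i$ are its exponential parts. Their
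multiset is invariant under changes of unknowns in $\mathrm{GL}_n(\K((x)))$ and
is additive in direct sums. For the companion system of a scalar operator, it is
the multiset of Section~\ref{sec:newton}. Moreover $v(e_i)\ge-p$. See
\cite[Chapter~3]{PS} for these classical facts.

\begin{xmp}\label{xmp:sys}
We have
\begin{equation}\label{eq:delta}
 \delta^j=x^{jp}\,\theta(\theta+p)\cdots(\theta+(j-1)p).
\end{equation}
So all exponential parts of $\delta^n$ are zero, whereas $\delta^n-x^{np-1}$ has
slope $1/n$. The matrices of the two companion systems agree modulo $x^{np-1}$.
\end{xmp}

\subsection{A block cyclic vector lemma}

For a row vector $u$, or a matrix with $n$ columns, put $\xi u=\delta(u)+uB$.
Then $\delta(uY)=(\xi u)Y$ for every solution $Y$. The map $\xi$ is $\K$-linear
and satisfies $\xi(fu)=\delta(f)u+f\xi u$. With $\Lambda=\K[[x]]^{1\times n}$,
it maps each $x^a\Lambda$ into itself.

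Let $n=km$. For an integral $m\times n$ matrix $V$, let $W(V)$ be the
$n\times n$ matrix with block rows $V,\xi V,\dots,\xi^{k-1}V$. Some $W(V)$ is
nonsingular. Indeed, the cyclic vector lemma \cite[II, Lemme~1.3]{De} gives a
row $u$ with $u,\xi u,\dots,\xi^{n-1}u$ linearly independent over $\K((x))$.
Multiplying $u$ by a power of $x$ preserves this property, so we may take
$u\in\Lambda$ and let $V$ have rows $u,\xi^ku,\dots,\xi^{(m-1)k}u$.

We call $V$ \emph{optimal} if $v(\det W(V))$ is minimal among integral
$m\times n$ matrices.

\begin{prop}\label{prop:cyclic}
Let $\eta=(p+1)(k-1)$. Let $V$ be optimal and $W=W(V)$. Then:
\begin{enumerate}
\item $x^\eta W^{-1}$ is integral;
\item $(\xi^kV)\,W^{-1}$ is integral.
\end{enumerate}
Moreover, a matrix of polynomials of degree at most $\eta$, whose coefficients
are drawn independently and uniformly from $\{1,\dots,2n\}$, is optimal with
probability at least $1/2$.
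\end{prop}

\begin{proof}
Write each row vector as $u=\sum_{i<k}C_i(u)\,\xi^iV$. The maps $C_i$ are
$\K((x))$-linear, with values in $\K((x))^{1\times m}$. Put
\[
 T(u)=\sum_{i=0}^{k-1}C_i(\xi^iu).
\]
Let $u\in\Lambda$ and $\varepsilon\in\K$, and add $\varepsilon u$ to row $b$ of
$V$. This adds $\varepsilon\,\xi^iu$ to row $b$ of the block $\xi^iV$, for each
$i$. So $\det W$ is multiplied by a polynomial in $\varepsilon$ of the form
$1+\varepsilon\,T(u)_b+\cdots$. By optimality, its value is integral for every
$\varepsilon\in\K$. Since $\K$ is infinite, its coefficients are integral. Hence
\begin{equation}\label{eq:trace}
 T(u)\text{ is integral for all }u\in\Lambda .
\end{equation}

\emph{Proof of (1).} Let $u\in\Lambda$ and $f\in\K[[x]]$. Leibniz's rule gives
\[
 T(fu)=\sum_{j<k}g_j(u)\,\delta^j(f),\qquad
 g_j(u)=\sum_{i=j}^{k-1}\binom ij\,C_i(\xi^{i-j}u).
\]
By \eqref{eq:trace}, each entry of $\sum_jg_j(u)\delta^j$ is a differential
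operator of order less than $k$ that maps $\K[[x]]$ into itself. Written in
powers of $\partial=d/dx$, such an operator has integral coefficients, as we see
by applying it to $1,x,x^2,\dots$ in turn. From
$\delta\,x^{-a}=x^{-a}(\delta-ax^p)$ we get by induction
\[
 \partial^j\in x^{-(p+1)j}\sum_{i\le j}\K[[x]]\,\delta^i .
\]
So $x^\eta g_j(u)$ is integral for all $j$ and all $u\in\Lambda$. Now
$g_j(u)-C_j(u)$ is an integer combination of vectors $C_i(u')$ with $i>j$ and
$u'\in\Lambda$. By descending induction on $j$, $x^\eta C_j(u)$ is integral for
all $u\in\Lambda$. This is (1).

\emph{Proof of (2).} We use a differential form of Newton's identities. Write
$\xi^kV=\sum_{l=1}^kX_l\,\xi^{k-l}V$ with $m\times m$ matrices $X_l$. We must
show that the $X_l$ are integral. Apply the $C_i$ and $T$ row by row, and put
$G_{t,i}=C_i(\xi^tV)$ and $G_{t,-1}=0$. For $t<k$, the matrix $G_{t,i}$ is the
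identity if $t=i$ and zero otherwise. Applying $\xi$ to
$\xi^tV=\sum_iG_{t,i}\,\xi^iV$ gives
\begin{equation}\label{eq:rec}
 G_{t+1,i}=\delta(G_{t,i})+G_{t,i-1}+G_{t,k-1}X_{k-i}.
\end{equation}

We prove by induction on $j=0,\dots,k$ that the $X_l$ with $l\le j$ and the
$G_{t,i}$ with $t-i\le j$ are integral. This is clear for $j=0$. Let $j\ge1$,
and use \eqref{eq:rec} with $t=i+j-1$. The term $\delta(G_{t,i})$ is integral.
For the last term, put $l=k-i\ge1$, so that $t-(k-1)=j-l$. This term is zero if
$l>j$, equals $X_j$ if $l=j$, and is integral if $l<j$. So, modulo integral
matrices,
\[
 G_{i+j,\,i}\equiv G_{i-1+j,\,i-1}+
 \begin{cases}X_j&\text{if }i=k-j,\\0&\text{otherwise.}\end{cases}
\]
Therefore $G_{i+j,i}\equiv0$ for $i<k-j$, and $G_{i+j,i}\equiv X_j$ for
$k-j\le i<k$. Summing over $i$ gives $T(\xi^jV)\equiv jX_j$. By
\eqref{eq:trace}, and since $\K$ has characteristic zero, $X_j$ is integral. So
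are the $G_{i+j,i}$, which completes the induction.

\emph{Probability.} If $V'\equiv V\bmod x^{\eta+1}$, then
$W(V')\equiv W\bmod x^{\eta+1}$. By (1), $W(V')W^{-1}\equiv I\bmod x$, so $V'$
is optimal. Hence there is an optimal matrix of degree at most $\eta$. On such
matrices $V'$, the coefficient of $x^{v(\det W)}$ in $\det W(V')$ is thus a
nonzero polynomial, of degree at most $n$, in the coefficients of $V'$. The
Schwartz--Zippel lemma \cite{GG} gives the bound.
\end{proof}

\subsection{Halving the number of unknowns}

Let $n=km$. We say that $B$ has \emph{type $k$} if it is integral and its first
$n-m$ rows are $(0\mid I_{n-m})$. The system is then the companion form of an
equation $\delta^kU=\sum_{l=1}^kX_l\,\delta^{k-l}U$ in $m$ unknowns. Every
integral matrix has type~$1$.

Call a pair of integral matrices $(W,Z)$, of sizes $n\times n$ and $m\times n$,
\emph{good} if $W$ is nonsingular and both $x^\eta W^{-1}$ and $ZW^{-1}$ are
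integral. This property can be checked on truncations.

\begin{lem}\label{lem:good}
Let $\sigma\ge1$ and $(W,Z)\equiv(W',Z')\bmod x^{\sigma+\eta}$. If one of these
pairs is good, so is the other, and $ZW^{-1}\equiv Z'W'^{-1}\bmod x^\sigma$.
With $\Ot(n^\omega(\sigma+\eta))$ operations we can decide whether a pair is
good and, if so, compute $ZW^{-1}\bmod x^\sigma$.
\end{lem}

\begin{proof}
Let $(W,Z)$ be good and $X=ZW^{-1}$. Then $W'W^{-1}\equiv I\bmod x$, so $W'$ is
nonsingular and $x^\eta W'^{-1}$ is integral. Moreover
\[
 Z'W'^{-1}-X=\big(Z'-Z+X(W-W')\big)W'^{-1}\equiv0\bmod x^\sigma .
\]

For the algorithm we may therefore assume that $W$ and $Z$ are polynomial of
degree less than $\sigma+\eta$. By \cite{GJV}, a basis $U$ of degree at most
$\eta$ of the $\K[x]$-module
$\{u\in\K[x]^{1\times n}:\ uW\equiv0\bmod x^\eta\}$ can be computed with
$\Ot(n^\omega\eta)$ operations. Let $G=x^{-\eta}UW$.

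If $G(0)$ is invertible, then $x^\eta W^{-1}=G^{-1}U$ is integral. Conversely,
suppose that $x^\eta W^{-1}$ exists and is integral. The rows of its truncation
modulo $x^{\eta+1}$ lie in the module, so this truncation is $U_1U$ for a
polynomial matrix $U_1$. Then $U_1G\equiv I\bmod x$, and $G(0)$ is invertible.

So we first test $G(0)$. We then compute $x^\eta ZW^{-1}=ZG^{-1}U$ modulo
$x^{\sigma+\eta}$ by Newton iteration, and test whether it is divisible by
$x^\eta$.
\end{proof}

\begin{prop}\label{prop:halve}
Let $k$ be an even divisor of $n$, let $\eta=(p+1)(k-1)$ and $\sigma\ge1$. Given
a system of type $k/2$ modulo $x^{\sigma+\eta}$, a Las Vegas algorithm computes
an equivalent system of type $k$ modulo $x^\sigma$ in an expected
$\Ot(n^\omega(\sigma+\eta))$ operations.
\end{prop}

\begin{proof}
Let $m=n/k$. Draw $V$ as in Proposition~\ref{prop:cyclic}, and compute $W=W(V)$
and $Z=\xi^kV$ modulo $x^{\sigma+\eta}$. Only the last $2m$ rows of $B$ give
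rise to multiplications. So one application of $\xi$ to an $m\times n$ matrix
needs $2k$ products of $m\times m$ matrices. Since $k^2m^\omega\le n^\omega$,
the $k$ applications fit in the bound.

Test $(W,Z)$ by Lemma~\ref{lem:good}, and draw again if it is not good. By
Proposition~\ref{prop:cyclic}, the expected number of draws is at most $2$. For
a good pair, the new unknown $WY$ satisfies the system with matrix
$(\xi W)W^{-1}$. Its first $n-m$ rows are $(0\mid I_{n-m})$, and its last $m$
rows form the integral matrix $ZW^{-1}$, which we know modulo $x^\sigma$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:sys}.}
Suppose first that $n$ is a power of $2$. Put $\sigma_n=np+1$ and
$\sigma_{k/2}=\sigma_k+(p+1)(k-1)$ for $k=n,n/2,\dots,2$. Then
$\sigma_1\le np+1+2(p+1)n=O(np)$. Start from $B\bmod x^{\sigma_1}$ and apply
Proposition~\ref{prop:halve} for $k=2,4,\dots,n$. After an expected
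$\Ot(n^{\omega+1}p)$ operations, we know modulo $x^{np+1}$ the coefficients
$X_l\in\K[[x]]$ of an operator
\[
 L=\delta^n-\sum_{l=1}^nX_l\,\delta^{n-l}
\]
whose companion system is equivalent to the input. Let $M$ be the operator
obtained from the truncated $X_l$.

We have $v_p(L)=0$ and $L\sim_{p,np}M$, and $\ini_p(L)=\ini_p(M)$ has degree
$n$. By Lemma~\ref{lem:roots}, all exponential parts of $L$ and $M$ have
valuation at least $-p$. Lemma~\ref{lem:prec}, with $s=p$, $r=0$ and $N=n$, then
gives $\Dc(L)=\Dc(M)$.

Using \eqref{eq:delta}, we write $M$ in powers of $\theta$ with $O(n^3p)$
operations. Its coefficients are integral and its leading coefficient is
$x^{np}$, so its irregularity is at most $np$. After division by a power of $x$,
Theorem~\ref{thm:main} computes $\Dc(M)$ with $n^{2+o(1)}\Ot(p)$ operations.
Both costs lie in $\Ot(n^{\omega+1}p)$. The multiplicities are the degrees of
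the indicial polynomials.

For general $n$, let $n'$ be the power of $2$ with $n\le n'<2n$, and treat the
system $x^{p+2}Y'=(xB\oplus I_{n'-n})\,Y$. Its exponential parts are those of
the input, which have pole order at most $p$, together with $n'-n$ copies of
$x^{-p-1}$. It suffices to discard the initial seed of slope $p+1$, if there is
one. \hfill$\square$

\end{document}
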